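\documentclass[12pt]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\so}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{N\'eron models of hyperelliptic varieties with wild holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

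\begin{abstract}
A hyperelliptic variety is a smooth proper variety which is geometrically the quotient $A/G$ of an abelian variety by a finite group acting freely and containing no non-trivial translation.
We decide which hyperelliptic varieties potentially admit a N\'eron model, in every dimension and every residue characteristic.
If $G$ acts freely on the points of $A$ modulo the kernel of reduction, then a N\'eron model exists over the ground field and over all its extensions.
Otherwise, there is no N\'eron model over any sufficiently large extension.

It follows that all hyperelliptic varieties of dimension $d\geq 2$ in residue characteristic $p$ admit N\'eron models if and only if $p=0$ or $p>2d-1$.
We also deduce that a smooth proper specialization of a hyperelliptic variety is either hyperelliptic with the same holonomy group or contains a rational curve.
\end{abstract}

\maketitle

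\section{Introduction}

The N\'eron model of a smooth variety $X$ over a discrete valuation field $K$ is a smooth separated model of finite type to which every morphism from the generic fiber of a smooth $\so_K$-scheme to $X$ extends.
It was constructed for abelian varieties by N\'eron (\cite{Neron}), and the theory for algebraic groups and their torsors is developed in \cite{BLR}.
Much less is known about its existence for other varieties.
It exists for smooth proper curves of positive genus (\cite{LT}), and a smooth proper model whose geometric fibers contain no rational curve is a N\'eron model (\cite[Proposition 6.2]{GLL}).
Takamatsu proved that a bielliptic surface over a strictly Henselian field of residue characteristic $p\neq 2,3$ has a N\'eron model over every sufficiently large finite extension (\cite[Theorem 1.3]{Tak}).

We consider the existence problem for hyperelliptic varieties, that is, for varieties of any dimension which are geometrically finite \'etale quotients of abelian varieties.
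Such a variety has a canonical presentation $X_{\Kb}=A/G$ in which $G$ contains no non-trivial translation, and $G$ is called the holonomy group.
Our main concern is the wild case, where the residue characteristic $p$ divides the order of $G$.
The answer is expressed in terms of the subgroup $A^{+}\subset A(\Kb)$ of points which specialize to the origin of the semistable reduction of $A$.

\begin{theorem}[Theorems \ref{existence} and \ref{nonexistence}]\label{main}
Let $K$ be a discrete valuation field, and $X$ a hyperelliptic variety over $K$ with canonical presentation $X_{\Kb}=A/G$.
\begin{enumerate}
\item
If $G$ acts freely on the set $A(\Kb)/A^{+}$, then $X_L$ admits a N\'eron model for every extension $L/K$ of discrete valuation fields, including $L=K$.
\item
Otherwise, there is a finite separable extension $L_1/K$ such that, for every extension $L/L_1$ of discrete valuation fields, $X_L$ admits no N\'eron model, not even one which is only locally of finite type.
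\end{enumerate}
\end{theorem}

\begin{remark}
The condition in Theorem \ref{main} is a finite check.
Each $g\in G$ acts on a certain quotient of $A$ as the translation by a torsion point $\tau_g$, and the condition says that $\tau_g$ does not specialize to the origin when $g$ has order $p$ (Proposition \ref{criterion}).
Both cases occur with wild holonomy, even with the same $A$ and the same linear action of $G$ (Example \ref{tate}).
In case (2), we do not decide what happens over fields which do not contain $L_1$.
A N\'eron model may exist there, for instance when $X$ has no point over the strict Henselization.
\end{remark}

For bielliptic surfaces, Theorem \ref{main} shows that the field extension in \cite[Theorem 1.3]{Tak} is not needed, and that the conclusion of that theorem is false for $p=2$ and for $p=3$.
In general, we obtain the exact range of residue characteristics.

\begin{theorem}[see Corollary \ref{bound}]\label{boundintro}
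Let $d\geq 2$, and let $p$ be a prime number or $0$.
All hyperelliptic varieties of dimension $d$ over all discrete valuation fields of residue characteristic $p$ admit N\'eron models if and only if $p=0$ or $p>2d-1$.
\end{theorem}

The two halves of Theorem \ref{main} also combine to give a statement in which N\'eron models do not appear.

\begin{theorem}[see Corollary \ref{specialization}]\label{specintro}
Let $\mathcal{X}$ be a smooth proper $\so_K$-scheme with hyperelliptic generic fiber.
If the geometric special fiber contains no rational curve, then it is hyperelliptic with the same holonomy group.
\end{theorem}

In Section \ref{sectionfree}, we show that under the condition in Theorem \ref{main} (1) the covering $A\to X$ is tamely ramified at every discretely valued point, even when its degree is divisible by $p$.
In Section \ref{sectionneron}, we prove the theorems above.
To extend morphisms, we use the argument of \cite[Lemma 3.3]{Tak}, in which one extends a covering by purity and then applies the N\'eron mapping property of the abelian variety.
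The model itself is obtained from a fixed point scheme in a Weil restriction, a device used for abelian varieties in \cite{Edi}.
This scheme is \'etale locally a group scheme, so the group smoothening of \cite[Section 7.1]{BLR} applies to it.
The non-existence rests on a different observation.
A hyperelliptic variety has an \'etale self-map induced by a multiplication map, the analogue of the expanding map of a flat manifold in \cite{ES}.
On a N\'eron model, this map would be \'etale along the periodic components of the special fiber.
A fixed point of $g\neq 1$ in $A(\Kb)/A^+$ produces two sections which contradict this.

\subsection*{Notations and Terminologies}
\begin{itemize}
\item
Throughout, $K$ is a discrete valuation field with valuation ring $R=\so_K$ and residue field $k$ of characteristic $p\geq 0$.
We do not assume that $R$ is Henselian or excellent, or that $k$ is perfect.
\item
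An extension $L/K$ of discrete valuation fields is a field extension such that $\so_L$ dominates $\so_K$.
We fix $K\subset K^{\sep}\subset\Kb$ and an extension of the valuation to $\Kb$.
\item
A \emph{N\'eron model} of a smooth separated $K$-scheme $X$ of finite type is a smooth separated $R$-scheme $\mathcal{N}$ of finite type with generic fiber $X$, such that $\Hom_R(Z,\mathcal{N})\to\Hom_K(Z_K,X)$ is bijective for every smooth $R$-scheme $Z$.
The same definition is used over Dedekind schemes.
Injectivity is automatic.
\item
For an automorphism $g$ of the variety underlying an abelian variety, we write $g(x)=g_0(x)+a_g$, where $g_0$ is a group automorphism.
\end{itemize}

\section{Hyperelliptic varieties and free reduction}\label{sectionfree}

We begin with the canonical presentation of a hyperelliptic variety.

\begin{definition}
A smooth proper geometrically connected variety $X$ over a field is \emph{hyperelliptic} if, over an algebraic closure, it has a finite \'etale covering by an abelian variety.
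\end{definition}

Torsors under abelian varieties are usually excluded (see, for example, \cite{BDN}), but there is no need to do so here.
The next lemma is standard.
Over $\mathbb{C}$, the covering in it is the Albanese closure of \cite{NZ}.

\begin{lemma}\label{structure}
Let $X$ be a hyperelliptic variety over $K$.
\begin{enumerate}
\item
There is a Galois \'etale covering $\pi\colon A\to X_{\Kb}$ by an abelian variety whose group $G$ contains no non-trivial translation.
It is unique up to isomorphism of coverings.
\item
For every sufficiently large finite Galois extension $L/K$, the covering $\pi$ descends to a $G$-torsor $A_L\to X_L$ such that $A_L$ is an abelian variety over $L$ and the composite $A_L\to X$ is Galois.
Its group $\widetilde{G}$ fits into an exact sequence
\[
1\to G\to\widetilde{G}\to\Gamma\to 1,\qquad \Gamma=\Aut(\Spec L/\Spec K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
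A connected finite \'etale covering of an abelian variety over $\Kb$ is an abelian variety (\cite[Section 18]{Mum}).
Hence $X_{\Kb}$ has a Galois \'etale covering by an abelian variety.
The translations in its group form a normal subgroup, and dividing by them gives $\pi$.

Put $\Pi=\pi_1(A)$, an open normal abelian subgroup of $\pi_1(X_{\Kb})$.
For a prime $\ell$ invertible in $K$, an element $g\neq 1$ of $G$ acts on the torsion-free quotient $T_\ell A$ of $\Pi$ through $g_0\neq 1$.
So it acts non-trivially on every open subgroup of $\Pi$.
Thus $\Pi$ is the set of elements of $\pi_1(X_{\Kb})$ with open centralizer.
This gives the uniqueness, and shows that $\Pi$ is normal in $\pi_1(X)$.

The profinite group $\pi_1(X)/\Pi$ is an extension of $\Gal(K^{\sep}/K)$ by the finite group $G$.
An open normal subgroup meeting $G$ trivially defines a Galois covering $Y\to X$ whose field of constants $L$ is Galois over $K$, and $Y\to X_L$ is a $G$-torsor descending $\pi$.
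These properties persist when $L$ is replaced by a larger Galois extension of $K$.
Once $Y$ has an $L$-point, its Albanese morphism makes it an abelian variety.
\end{proof}

We call $X_{\Kb}=A/G$ the \emph{canonical presentation} and $G$ the \emph{holonomy group}.
We choose the origin of $A$ in $A(K^{\sep})$.

Recall that an abelian variety acquires semistable reduction over a finite separable extension (\cite[Theorem 7.4/1]{BLR}).
If $B$ is a semistable abelian variety over a discrete valuation field $L$ with N\'eron model $\mathcal{B}$, then the identity component $\mathcal{B}^0$ commutes with every extension $L'/L$ of discrete valuation fields (\cite[Corollary 7.4/4]{BLR}).
Since $\so_{L'}\cap L=\so_L$, a point of $B(L)$ specializes to the origin over $L$ if and only if it does so over $L'$.
Therefore the following definition is independent of choices and is compatible with extensions of $K$.

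\begin{definition}
Let $B$ be an abelian variety over $\Kb$.
We denote by $B^+\subset B(\Kb)$ the subgroup of points which specialize to the origin of the N\'eron model, over a finite extension of $K$ over which $B$ is defined and semistable and the point is rational.
\end{definition}

\begin{lemma}\label{plus}
Let $q\colon A\to B$ be a homomorphism of abelian varieties over $\Kb$.
\begin{enumerate}
\item We have $q(A^+)\subset B^+$.
\item The group $A^+$ has no element of prime order $\ell\neq p$.
\item If $q$ is surjective, every torsion point of $B^+$ is the image of a torsion point of $A^+$.
\item If $A$ is defined over $K^{\sep}$, every coset of $A^+$ in $A(\Kb)$ meets $A(K^{\sep})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from the N\'eron mapping property.
Assertion (2) holds because multiplication by $\ell$ is \'etale on a N\'eron model (\cite[Lemma 7.3/2]{BLR}).

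For (3), choose a homomorphism $s\colon B\to A$ and $m\geq 1$ with $q\circ s=m$.
Let $\tau\in B^+$ be a torsion point, regarded as a section of the semi-abelian scheme $\mathcal{B}^0$ over some $\so_L$.
Multiplication by $m$ on $\mathcal{B}^0$ is flat and quasi-finite (\cite[Lemmas 7.3/1 and 7.3/2]{BLR}).
So the inverse image of $\tau$ is a flat quasi-finite $\so_L$-scheme containing the origin of the special fiber.
It therefore has a $\Kb$-point $\tau'$ which specializes to the origin for some extension of the valuation of $L$.
All such extensions are conjugate over $L$, so we may assume that $\tau'\in B^+$.
Then $s(\tau')$ is the required point.

For (4), we may assume that $K$ has characteristic $p>0$.
The field $K^{\sep}$ is dense in $\Kb$ for the valuation topology, because the root of $T^{p^i}-a$ with $a\in K^{\sep}$ is approximated by the roots of $T^{p^i}-\varepsilon T-a$.
An \'etale map to an affine space is open on $\Kb$-points, and the points above a $K^{\sep}$-point are $K^{\sep}$-points.
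Hence $A(K^{\sep})$ is dense in $A(\Kb)$.
The cosets of $A^+$ are open, and (4) follows.
\end{proof}

By Lemma \ref{plus} (1), the holonomy group $G$ acts on the set $A(\Kb)/A^+$.

\begin{definition}
We say that a hyperelliptic variety $X$ over $K$ has \emph{free reduction} if the action of $G$ on $A(\Kb)/A^+$ is free.
\end{definition}

The extensions of the valuation to $\Kb$ are conjugate over $K$.
By the uniqueness in Lemma \ref{structure}, this notion does not depend on the chosen extension.

For $g\in G$, we put
\[
P_g=(g_0-1)A,\qquad q_g\colon A\to A_g=A/P_g,\qquad \tau_g=q_g(a_g).
\]
Then we have
\begin{equation}\label{translation}
q_g(g(x))=q_g(x)+\tau_g .
\end{equation}
In particular, the order of $\tau_g$ divides that of $g$.
If $g\neq 1$, then $P_g\neq 0$ since $g$ is not a translation, and $\tau_g\neq 0$ since $g$ has no fixed point on $A$.

\begin{prop}\label{criterion}
For a hyperelliptic variety $X$ over $K$, the following are equivalent.
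\begin{enumerate}
\item $X$ has free reduction.
\item We have $\tau_g\notin A_g^+$ for every $g\neq 1$ in $G$.
\item We have $\tau_g\notin A_g^+$ for every $g\in G$ of order $p$.
\end{enumerate}
In particular, $X$ has free reduction if $p=0$ or $p\nmid\#G$, and the property is unchanged by extensions of $K$.
\end{prop}

\begin{proof}
If $g(x)-x\in A^+$ for some $x$, then $\tau_g\in A_g^+$ by \eqref{translation}.
Conversely, suppose that $\tau_g\in A_g^+$, and lift it to $a'\in A^+$ by Lemma \ref{plus} (3).
Then $a'-a_g=(g_0-1)x$ for some $x$, which means $g(x)-x=a'$.
Thus $g$ has a fixed point on $A(\Kb)/A^+$ exactly when $\tau_g\in A_g^+$.
This proves $(1)\Leftrightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial.
If (1) fails, some $g$ of prime order $\ell$ has a fixed point.
Then $\tau_g\in A_g^+$ has order $\ell$, so $\ell=p$ by Lemma \ref{plus} (2).
\end{proof}

The next lemma links free reduction to wild ramification.

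\begin{lemma}\label{wild}
Let $F$ be a strictly Henselian discrete valuation field, and $B$ a semistable abelian variety over $F$.
For every $b\in B(F^{\sep})$ and every $\sigma$ in the wild inertia subgroup of $\Gal(F^{\sep}/F)$, we have $\sigma(b)-b\in B^+$.
\end{lemma}

\begin{proof}
Completion does not change the Galois group, so we may assume that $F$ is complete.
We use Raynaud's uniformization (\cite[Section 1]{BL}).
It gives an extension
\[
0\to\mathcal{T}\to\mathcal{E}\to\mathcal{C}\to 0
\]
of an abelian scheme by a split torus over $\so_F$, together with a Galois-equivariant surjective homomorphism $\mathcal{E}(F^{\sep})\to B(F^{\sep})$.
On integral points, this homomorphism is induced by an isomorphism between the formal completions of $\mathcal{E}$ and $\mathcal{B}^0$ along their special fibers.

Lift $b$ to $\mathcal{E}(F')$ for a finite Galois extension $F'/F$.
The map $\mathcal{E}(\so_{F'})\to\mathcal{C}(\so_{F'})=\mathcal{C}(F')$ is surjective, so the lift has the form $t+e$ with $t\in\mathcal{T}(F')$ and $e\in\mathcal{E}(\so_{F'})$.
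Since $\sigma$ acts trivially on the residue field of $F'$, the point $\sigma(e)-e$ specializes to the origin.
Since $\sigma$ is wild, $\sigma(z)/z$ is a unit with residue $1$ for every $z\in F'^{\times}$.
Hence $\sigma(t)-t$ also specializes to the origin.
\end{proof}

\begin{prop}\label{extension}
Let $X$ be a hyperelliptic variety over $K$ with free reduction.
There is a finite Galois extension $L/K$ as in Lemma \ref{structure} (2) with the following properties, where $R'$ is the integral closure of $R$ in $L$.
\begin{enumerate}
\item
The group $G$ acts freely on the N\'eron model $\mathcal{A}$ of $A_L$ over $R'$.
\item
For every smooth $R$-scheme $Z$ and every $K$-morphism $u\colon Z_K\to X$, the $G$-torsor $Z_L\times_{X_L}A_L\to Z_L$ extends to a $G$-torsor over $Z_{R'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a field $L_0$ as in Lemma \ref{structure} (2), and let $R_0$ be the integral closure of $R$ in it.
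We choose $L_0$ so large that $A$ and all the $A_g$ are semistable at every maximal ideal of $R_0$.
Let $m$ be the largest divisor of $\#G$ which is invertible in $R$, and let $\varpi\in R_0$ be a uniformizer at every maximal ideal.
Let $L$ be a finite Galois extension of $K$ containing $L_0$ and an $m$-th root of $\varpi$.

The identity \eqref{translation} extends to the N\'eron models.
So if $g$ fixes a geometric point of a special fiber of $\mathcal{A}$, then $\tau_g$ specializes to the origin there.
By Proposition \ref{criterion}, we have $g=1$.
This proves (1).

For (2), let $\xi$ be a generic point of a special fiber of $Z_{R_0}$, and let $F$ be the fraction field of the strict Henselization of the local ring at $\xi$.
As $Z$ is smooth, $\varpi$ is a uniformizer of $F$.
The morphism $u$ gives a point $x\in X(F)$.
Choose $b\in A(F^{\sep})$ above $x$.
For each $\sigma\in\Gal(F^{\sep}/F)$, there is a unique $g\in G$ with $\sigma(b)=g(b)$, and \eqref{translation} gives
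\[
\tau_g=\sigma(q_g(b))-q_g(b).
\]
If $\sigma$ is wild, then $\tau_g$ specializes to the origin by Lemma \ref{wild}, and hence $g=1$.
Thus the Galois extension $F(b)/F$ is tamely ramified, and its degree divides $m$.
It follows that $F(b)\subset F(\varpi^{1/m})$.

Consequently, the torsor in (2) is unramified at all points of codimension one of $Z_{R'}$.
This scheme is smooth over $R'$, hence regular.
By the purity of the branch locus (\cite[Expos\'e X, Th\'eor\`eme 3.1]{SGA1}), the normalization of $Z_{R'}$ in the torsor is finite \'etale.
The action of $G$ extends to it, and makes it a torsor because this is true generically.
\end{proof}

\section{On the existence of N\'eron models}\label{sectionneron}

We first recall the dilatations used in group smoothening, in a form which does not refer to a group law.

\begin{definition}
Let $V$ be an $R$-scheme of finite type with smooth generic fiber.
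Let $C_V\subset V_k$ be the reduced closure of the set of $k^{\sep}$-points which lift to $R^{\sh}$-points of $V$.
We denote by $D(V)\to V$ the dilatation of $V$ with center $C_V$ (\cite[Section 3.2]{BLR}), and by $D^j$ the $j$-th iterate of $D$.
\end{definition}

Thus $D(V)$ is flat over $R$, is affine and of finite type over $V$, and has generic fiber $V_K$.
A morphism from a flat $R$-scheme to $V$ lifts uniquely to $D(V)$ if its special fiber factors through $C_V$.

\begin{lemma}\label{dilatation}
Let $V$ be as above.
\begin{enumerate}
\item Every $R$-morphism from a smooth $R$-scheme to $V$ lifts to $D(V)$.
\item The operation $D$ commutes with base change to $R^{\sh}$. If $U\to V$ is \'etale of finite type, then $D(U)=U\times_V D(V)$.
\item If $V$ is a group scheme, or if $V(R^{\sh})=\emptyset$, then $D^j(V)$ is smooth for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ is smooth, then $Z_k$ is reduced, and its $k^{\sep}$-points are dense and lift to $R^{\sh}$.
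So $Z_k$ maps into $C_V$, which gives (1).

Let $U\to V$ be \'etale.
By Hensel's lemma, the liftable $k^{\sep}$-points of $U$ are exactly the points above the liftable $k^{\sep}$-points of $V$.
Since \'etale morphisms are open and preserve reducedness, $C_U$ is the inverse image of $C_V$.
The same holds for the base change to $R^{\sh}$.
Dilatations commute with these base changes, and (2) follows.

For a group scheme, (3) is the construction of the group smoothening in \cite[Lemma 7.1/4 and Theorem 7.1/5]{BLR}.
Note that $D$ does not change a smooth scheme.
If $V(R^{\sh})=\emptyset$, then $D(V)=V_K$.
\end{proof}

\begin{theorem}\label{existence}
Let $X$ be a hyperelliptic variety over $K$ with free reduction.
Then $X$ admits a N\'eron model, and so does its base change to any extension of discrete valuation fields.
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, it is enough to treat $X$ itself.
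Let $L$, $R'$ and $\mathcal{A}$ be as in Proposition \ref{extension}.
The ring $R'$ is finite flat over $R$, and $\mathcal{A}$ is quasi-projective (\cite[Theorem 6.4/1]{BLR}).
Hence the quotient $\mathcal{Y}=\mathcal{A}/G$ is a quasi-projective $R'$-scheme, and $\mathcal{A}\to\mathcal{Y}$ is a $G$-torsor.
The semilinear action of $\widetilde{G}$ on $A_L$ extends to $\mathcal{A}$.
It induces an action of $\Gamma$ on $\mathcal{Y}$ which extends the Galois action on $\mathcal{Y}_L=X_L$.

For an $R$-scheme $T$, we put
\[
V(T)=\{\Gamma\text{-equivariant }R'\text{-morphisms }T_{R'}\to\mathcal{Y}\}.
\]
This functor is the fixed locus of $\Gamma$ in the Weil restriction of $\mathcal{Y}$.
So it is represented by a separated $R$-scheme of finite type (\cite[Theorem 7.6/4 and Proposition 7.6/5]{BLR}).
By Galois descent, $V_K=X$.
We shall show that $D^j(V)$ is a N\'eron model for large $j$.
It is separated and of finite type, with generic fiber $X$.

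First, we check the mapping property.
Let $Z$ be a smooth $R$-scheme, and $u\colon Z_K\to X$ a $K$-morphism.
By Proposition \ref{extension}, the torsor $Z_L\times_{X_L}A_L$ extends to a $G$-torsor $\widetilde{Z}\to Z_{R'}$.
As $\widetilde{Z}$ is smooth over $R'$, the projection $\widetilde{Z}_L\to A_L$ extends to a $G$-equivariant morphism $\widetilde{Z}\to\mathcal{A}$.
Dividing by $G$, we obtain a morphism $Z_{R'}\to\mathcal{Y}$ extending $u_L$.
It is $\Gamma$-equivariant, because it is so on the generic fiber and $\mathcal{Y}$ is separated.
Thus $u$ extends to $Z\to V$, and this lifts to every $D^j(V)$ by Lemma \ref{dilatation} (1).

It remains to prove that $D^j(V)$ is smooth for large $j$.
By Lemma \ref{dilatation} (2), we may check this over $R^{\sh}$.
The ring $R'\otimes_R R^{\sh}$ is a finite product of discrete valuation rings, which $\Gamma$ permutes transitively.
Let $R''$ be one factor, $I\subset\Gamma$ its stabilizer, and $\widetilde{I}\subset\widetilde{G}$ the inverse image of $I$.
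For an $R^{\sh}$-scheme $T$, write $T''=T\times_{R^{\sh}}R''$.
Restriction to this factor gives
\[
V(T)=\{I\text{-equivariant }R''\text{-morphisms }T''\to\mathcal{Y}_{R''}\}.
\]
For each of the finitely many homomorphisms $s\colon I\to\widetilde{I}$ splitting $\widetilde{I}\to I$, we let $I$ act on $\mathcal{A}_{R''}$ through $s$, and put
\[
V_s(T)=\{I\text{-equivariant }R''\text{-morphisms }T''\to\mathcal{A}_{R''}\}.
\]
Again, $V_s$ is an $R^{\sh}$-scheme of finite type.
These schemes have the following three properties.

\begin{itemize}
\item
\emph{The morphism $V_s\to V_{R^{\sh}}$ is \'etale.}
Since $\mathcal{A}\to\mathcal{Y}$ is \'etale, a lift to $\mathcal{A}$ of a morphism to $\mathcal{Y}$ extends uniquely over a nilpotent thickening.
By uniqueness, the extension is equivariant if the data are.
So the infinitesimal criterion holds.

\item
\emph{The $V_s$ cover the special fiber of $V_{R^{\sh}}$.}
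Let $\Omega$ be an algebraically closed extension of $k^{\sep}$, and $v\in V(\Omega)$.
The residue field of $R''$ is purely inseparable over $k^{\sep}$, so $\Omega\otimes_{R^{\sh}}R''$ is a local Artin ring with residue field $\Omega$.
Hence $G$ acts simply transitively on the set of lifts of $v$ to $\mathcal{A}$.
As $v$ is equivariant, $\widetilde{I}$ acts on this set.
The stabilizer of a lift maps isomorphically onto $I$, so it equals $s(I)$ for some splitting $s$.
That lift is a point of $V_s(\Omega)$.

\item
\emph{If $V_s(R^{\sh})\neq\emptyset$, then $V_s$ has a structure of group scheme.}
A point of $V_s(R^{\sh})$ is a section of $\mathcal{A}_{R''}$ preserved by $s(I)$.
Take it as the origin.
By the rigidity of abelian varieties, $s(I)$ respects the resulting group law on the generic fiber, and hence on $\mathcal{A}_{R''}$.
The equivariant morphisms $T''\to\mathcal{A}_{R''}$ then form a group.
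\end{itemize}

By Lemma \ref{dilatation} (3), all the $D^j(V_s)$ are smooth for large $j$.
By Lemma \ref{dilatation} (2), they are \'etale over $D^j(V)_{R^{\sh}}$ and cover its special fiber.
The generic fiber is smooth as well, so $D^j(V)$ is smooth.
\end{proof}

We now turn to the converse.

\begin{theorem}\label{nonexistence}
Let $X$ be a hyperelliptic variety over $K$ which does not have free reduction.
There is a finite separable extension $L_1/K$ such that, for every extension $L/L_1$ of discrete valuation fields, no smooth separated $\so_L$-scheme with generic fiber $X_L$ has the N\'eron mapping property.
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, we have $p>0$, and there is $g\in G$ of order $p$ with $\tau_g\in A_g^+$.
Put $h=\#G$, $n=h+1$ and $P=P_g$.
Since $p$ divides $h$, the integer $n$ is invertible in $R$.
The endomorphism $1+g_0+\cdots+g_0^{p-1}$ vanishes on $P$, so that $p=\sum_{i=0}^{p-1}(1-g_0^i)$ on $P$.
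Hence there is a polynomial $\psi$ in $g_0$ such that
\begin{equation}\label{psi}
(g_0-1)\psi=\psi(g_0-1)=p\quad\text{on }P.
\end{equation}
The proof has four steps.

\emph{Step 1: a self-map.}
Put $c=\sum_{\delta\in G}a_\delta\in A(K^{\sep})$.
Summing the relation $a_{\gamma\delta}=\gamma_0(a_\delta)+a_\gamma$ over $\delta$, we get $ha_\gamma=c-\gamma_0(c)$ for all $\gamma\in G$.
This says that the map
\[
\varphi\colon A\to A,\qquad \varphi(x)=nx-c,
\]
commutes with $G$.
So it induces an endomorphism $f$ of $X_{K^{\sep}}$.

\emph{Step 2: there are $b\in A(K^{\sep})$ and $r\geq 1$ such that}
\begin{equation}\label{periodic}
g(b)-b\in A^+,\qquad \varphi^r(b)-b\in A^+.
\end{equation}
These conditions depend only on the class of $b$ modulo $A^+$.
By Lemma \ref{plus} (4), it is enough to find $b$ in $A(\Kb)$.
The conditions do not depend on the origin either, so in this step we take as origin a point $e$ with $he=c$.
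Then $\varphi$ is the multiplication by $n$, and $ha_g=0$ because $g$ commutes with $\varphi$.
By Lemma \ref{plus} (2) and (3), $\tau_g$ lifts to a point $a'\in A^+$ of $p$-power order.
The point $a'-a_g$ lies in $P$ and is killed by a power of $h$.
Choose $b'\in P(\Kb)$ with $pb'=a'-a_g$, and put $b=\psi(b')$.
By \eqref{psi}, we have $g(b)-b=a'\in A^+$.
Moreover, $b$ is killed by a power of $h$, which is prime to $n$.
Thus $n^rb=b$ for some $r\geq 1$.

\emph{Step 3: the field $L_1$.}
Let $\ell$ be a prime factor of $n$.
Let $L_1/K$ be a finite separable extension over which $A$, $\pi$ and the action of $G$ are defined, $A$ and $P$ are semistable, and $b$ and all points of $P[\ell]$ are rational.
The identity component of the special fiber of the N\'eron model of $P$ is a non-zero semi-abelian variety, so it has a geometric point of order $\ell$.
Since $\ell\neq p$, this point is the specialization of some $t\in P[\ell](L_1)$.
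By \eqref{psi}, we have
\begin{equation}\label{moved}
g_0(t)\neq t.
\end{equation}
Over every extension of $L_1$, both $t$ and $g_0(t)$ specialize into the identity component of the N\'eron model of $A$.

\emph{Step 4: the contradiction.}
Let $L/L_1$ be an extension of discrete valuation fields, and suppose that $\mathcal{N}$ is a smooth separated $\so_L$-scheme with generic fiber $X_L$ which has the N\'eron mapping property.
Let $\mathcal{A}$ be the N\'eron model of $A_L$.
Then $\pi$ and $f$ extend to $\pi\colon\mathcal{A}\to\mathcal{N}$ and $f\colon\mathcal{N}\to\mathcal{N}$, and we identify $X(L)$ with $\mathcal{N}(\so_L)$.

Let $C$ be the connected component of the special fiber of $\mathcal{N}$ met by $\pi(b)$, and let $\mathcal{U}$ be the open subscheme $X_L\cup C$.
By \eqref{periodic}, the sections $\pi(b)$ and $f^r(\pi(b))$ have the same specialization.
Hence $f^r(\mathcal{U})\subset\mathcal{U}$.

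We claim that $f^r\colon\mathcal{U}\to\mathcal{U}$ is \'etale.
Let $d=\dim X$, and let $\eta$ be a non-zero invariant $d$-form on $A_L$.
The group $G$ acts on $\eta$ by a character, so $\eta^{\otimes h}$ descends to a generator $\theta$ of $\omega_{X_L}^{\otimes h}$.
Since $C$ is irreducible and is the divisor of a uniformizer on $\mathcal{U}$, we may scale $\theta$ by an element of $L^\times$ so that it generates $\omega_{\mathcal{U}/\so_L}^{\otimes h}$.
From $\varphi^*\eta=n^d\eta$, we get
\[
(f^r)^*\theta=n^{dhr}\theta .
\]
As $n$ is a unit, the Jacobian determinant of $f^r$ vanishes nowhere on $\mathcal{U}$.
This proves the claim.

Now consider the two sections
\[
y_1=\pi(b+t),\qquad y_2=\pi(b+g_0(t)).
\]
They lie in $\mathcal{U}$ by Step 3.
Since $nt=0$, we have $f(y_1)=f(y_2)$.
We also have $y_1=\pi(g(b+t))$, and
\[
g(b+t)-(b+g_0(t))=g(b)-b\in A^+ .
\]
Hence $y_1$ and $y_2$ have the same specialization.
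Two sections with the same specialization and the same image under an \'etale morphism are equal, so $y_1=y_2$.

Therefore $\gamma(b+t)=b+g_0(t)$ for some $\gamma\in G$.
Applying $\varphi$, we find that $\gamma$ fixes $\varphi(b)$.
Since $G$ acts freely on $A$, we have $\gamma=1$.
This contradicts \eqref{moved}.
\end{proof}

The following examples show that both theorems apply to varieties with wild holonomy.

\begin{example}\label{tate}
Let $p$ be a prime.
If $p$ is odd, let $B$ be the Jacobian of $y^2=x^p+1$ over $\Q_p(\zeta_p)$, with the automorphism $\zeta$ induced by $x\mapsto\zeta_p x$.
It has dimension $(p-1)/2$.
If $p=2$, let $B$ be any elliptic curve over $\Q_2$, and put $\zeta=-1$.
In both cases, $\zeta-1$ is an isogeny.
Let $E$ be the Tate curve $\mathbb{G}_m/p^{\mathbb{Z}}$ over $K=\Q_p(\zeta_p,p^{1/p})$.
For $i\geq 0$ and a point $\tau\in E(K)$ of order $p$, put
\[
X_\tau=(E\times E^{i}\times B)/\langle g\rangle,\qquad g(x,w,z)=(x+\tau,w,\zeta(z)).
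\]
This is the canonical presentation of $X_\tau$.
For $0<j<p$, we have $A_{g^j}=E\times E^i$ and $\tau_{g^j}=(j\tau,0)$.
By Proposition \ref{criterion}, $X_\tau$ has free reduction if and only if $\tau\notin E^+$.
If $\tau$ is the class of $p^{1/p}$, then $X_\tau$ has a N\'eron model over every extension of $K$.
If $\tau$ is the class of $\zeta_p$, then $X_\tau$ has none over any sufficiently large extension.
For $p=2,3$ and $i=0$, these varieties are bielliptic surfaces.
\end{example}

\begin{cor}\label{bound}
Let $d\geq 2$.
If $p=0$ or $p>2d-1$, every hyperelliptic variety of dimension $d$ over $K$ admits a N\'eron model.
For every prime $p\leq 2d-1$, there is a hyperelliptic variety of dimension $d$ over a finite extension of $\Q_p$ which admits no N\'eron model over any extension of discrete valuation fields.
\end{cor}

\begin{proof}
Suppose that $g\in G$ has prime order $p$.
The $p$-th cyclotomic polynomial annihilates $g_0$ on $P_g\neq 0$, so the action on the Tate module gives $2\dim P_g\geq p-1$.
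Since $\tau_g\neq 0$, we also have $\dim A_g\geq 1$.
Hence $p\leq 2d-1$.
The first assertion now follows from Proposition \ref{criterion} and Theorem \ref{existence}.
For the second, take $i=d-1-\dim B\geq 0$ and $\tau=\zeta_p$ in Example \ref{tate}, and pass to the field $L_1$ of Theorem \ref{nonexistence}.
\end{proof}

For the last two corollaries, we use \cite[Proposition 6.2]{GLL}.
It says that if no geometric fiber of a proper morphism to a regular irreducible Noetherian scheme contains a rational curve, then every rational section extends to a section.
Hence a smooth proper scheme over a Dedekind scheme with no rational curves in its geometric fibers is the N\'eron model of its generic fiber.
A hyperelliptic variety contains no rational curve, because a morphism from $\mathbb{P}^1$ lifts to the abelian covering.

\begin{cor}\label{specialization}
Let $\mathcal{X}$ be a smooth proper $R$-scheme whose generic fiber $X$ is hyperelliptic with holonomy group $G$.
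The following are equivalent.
\begin{enumerate}
\item $X$ has free reduction.
\item The geometric special fiber of $\mathcal{X}$ is hyperelliptic with holonomy group $G$.
\item The geometric special fiber of $\mathcal{X}$ contains no rational curve.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1), and apply Proposition \ref{extension} to $Z=\mathcal{X}$.
We obtain a $G$-torsor over $\mathcal{X}_{R'}$ with generic fiber $A_L$.
It is a smooth proper model of an abelian variety, so it is an abelian scheme (\cite[Proposition 1.4/2]{BLR}).
For $g\neq 1$, the automorphism $g_0$ acts non-trivially on the $\ell$-adic Tate module for $\ell\neq p$.
So $g$ does not act as a translation on a special fiber, and (2) follows.

The implication $(2)\Rightarrow(3)$ was noted above.
If (3) holds, then $\mathcal{X}_{\so_L}$ is a N\'eron model for every extension $L/K$ of discrete valuation fields, and (1) follows from Theorem \ref{nonexistence}.
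\end{proof}

\begin{cor}\label{global}
Let $S$ be a connected Dedekind scheme with function field $F$, and $X$ a hyperelliptic variety over $F$.
If $X$ has free reduction at every closed point of $S$, then $X$ admits a N\'eron model over $S$.
Otherwise, there is a finite separable extension $F_1/F$ such that, for every finite extension $F'/F_1$, the variety $X_{F'}$ admits no N\'eron model over the normalization of $S$ in $F'$.
\end{cor}

\begin{proof}
By spreading out Lemma \ref{structure}, $X$ extends over a dense open subscheme of $S$ to a smooth proper scheme with hyperelliptic fibers.
This is a N\'eron model over that open subscheme.
At the finitely many remaining points, Theorem \ref{existence} gives local N\'eron models, and these glue by \cite[Proposition 1.4/1]{BLR}.
The second assertion follows from Theorem \ref{nonexistence}, since a localization of a N\'eron model is a N\'eron model (\cite[Proposition 1.2/4]{BLR}).
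\end{proof}

\end{document}
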